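# Triangles and Girth of Geometric Intersection Graphs in the Plane in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that finds a shortest cycle in the intersection graph of $n$ line segments in the plane in $n\log^{O(1)}n$ time. The same bound holds for connected semialgebraic sets of constant description complexity. This answers a question of Chan (SODA 2023) and improves the $O(n^{1.483})$ expected time of Chan and Yu (SoCG 2026). The proof gives a near-linear algorithm for triangle detection in these graphs, improving $O(n^{1.408})$. It also gives a near-linear girth algorithm for graphs that exclude a fixed minor, and for graphs of girth at least five that exclude a fixed induced minor.

## 1. Introduction

The *girth* of a graph is the length of a shortest cycle. Throughout, $\tilde O$ hides factors polylogarithmic in the input size $n$.

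**Previous results.** The girth can be computed in linear time for planar graphs [7]. It can be computed in $O(n\log n)$ time for graphs of bounded genus [19] and for disk graphs [14].

For intersection graphs of $n$ segments, Chan [5] gave an $\tilde O(n^{3/2})$ algorithm. He asked whether near-linear time is possible, and noted that this was unclear even for sparse graphs [5, §7.2]. Chan and Yu [6] obtained $O(n^{1.483})$ expected time, also for connected semialgebraic sets of constant complexity. Even for deciding whether the girth is 3, the best bound was $O(n^{1.408})$, through a reduction to triangle detection in general sparse graphs [5, 6].

**New results.** An *object* is a connected semialgebraic subset of $\mathbb R^2$ of constant description complexity. We use the usual real RAM, in which constant-size semialgebraic computations on $O(1)$ objects take constant time. We do not assume general position.

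**Theorem 1.** *Given $n$ objects, one can find a shortest cycle of their intersection graph, or report that there is none, in deterministic time $\tilde O(n)$. In particular, one can decide in this time whether three of the objects pairwise intersect.*

An *induced minor* is obtained by deleting vertices and contracting edges. The next theorem needs no geometric representation.

**Theorem 2.** *Fix a graph $H$. A shortest cycle of an $n$-vertex graph $G$ can be found in deterministic time $\tilde O(n)$ if*

* *(a) $G$ has girth at least 5 and no induced minor $H$, or*
* *(b) $G$ has no minor $H$.*

These bounds are optimal up to logarithmic factors. The exponents of the logarithms depend on the description complexity or on $H$. They are large, and we have not optimized them. No matrix multiplication is used.

**Outline.** Section 2 either finds a triangle or splits the input into polylogarithmically many families of pairwise disjoint curves.

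Section 3 detects a triangle among three such families $A,B,C$. The intersections between $A$ and $B$ are covered by bicliques $(X,Y)$ of near-linear total size. For each biclique we must decide whether a curve of $C$ meets both $X$ and $Y$. Any single pair in $X\times Y$ can be tested in polylogarithmic time. The main step uses planarity to find $\tilde O(|X|+|Y|)$ pairs that suffice.

Section 4 proves Theorem 2 by contracting trees so that a shortest cycle has a bounded number of edges. Section 5 combines the parts.

**Conventions.** An *arc* is the graph of a continuous semialgebraic function of constant complexity on a compact interval, possibly a single point. A *curve* is a continuous walk made of $k$ arcs, where $k$ is a constant. Its *vertices* are the $k+1$ ends of these arcs. A curve may cross or retrace itself. A *disjoint family* is a set of pairwise disjoint curves. Section 5 reduces objects to curves; for segments this only requires a rotation.

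We often use the following observation.

> $(*)$ Pairwise disjoint arcs that span a vertical strip are vertically ordered. A connected subset of the strip meets a consecutive run of them. If the subset is an arc, this run can be found by binary search.

## 2. Splitting into few disjoint families

Fox and Pach [12] color intersection graphs of curves by taking either a large neighborhood or a small separator. We implement this idea in near-linear time.

**Lemma 3.** *Let $r\ge2$, and let $V$ be a set of $m\ge r^2$ curves. In time $mr^{O(1)}$ one can find either*

* *a curve that meets at least $m/r^2$ others, or*
* *a set $S$ of $O(m\sqrt{\log r/r})$ curves and a partition of $V\setminus S$ into parts of size at most $m/2$, with no intersections between different parts.*

*Proof.* Consider the subsets of $V$ of the form "all curves meeting $\Delta$", where $\Delta$ is a semialgebraic set of a suitable bounded complexity. This set system has bounded VC-dimension, and its restriction to any subset can be listed in polynomial time [2]. By [8], we can compute a $(1/r)$-net $R\subseteq V$ of size $O(r\log r)$ in time $mr^{O(1)}$. Thus every such $\Delta$ that avoids $\bigcup R$ meets at most $m/r$ curves.

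Compute the neighbors of each curve of $R$ by brute force. If one has at least $m/r^2$ neighbors, return it. Otherwise put $R$ and all its neighbors into $S$. These are $O(m\log r/r)$ curves.

Form the vertical decomposition of $R$: from every vertex of the arrangement, draw vertical segments up and down until they hit $\bigcup R$ or go to infinity. This partitions the complement of $\bigcup R$ into $r^{O(1)}$ *cells*, which are open pseudo-trapezoids and open vertical segments. Each cell meets at most $m/r$ curves.

Let $\Gamma$ be the graph on the cells that joins each vertical segment to the trapezoids on its two sides. Draw $\Gamma$ without crossings in the complement of $\bigcup R$, so that it passes through each vertical segment once.

Every bounded face of $\Gamma$ contains half of some vertical segment. It therefore contains the endpoint of that half, and hence a whole curve of $R$. So $\Gamma$ has at most $|R|$ bounded faces. Repeatedly deleting nodes of degree at most 1 and suppressing nodes of degree 2 leaves a planar multigraph with $O(|R|)$ nodes. By the planar separator theorem [16], we obtain in time $r^{O(1)}$ a tree decomposition of $\Gamma$ of width $O(\sqrt{|R|})$.

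The cells met by a remaining curve form a connected subgraph of $\Gamma$. Let each remaining curve give weight 1 to one of its cells. Choose a bag $Z$ such that every component of $\Gamma-Z$ has weight at most $m/2$. Add to $S$ the $O(\sqrt{|R|}\,m/r)$ curves that meet a cell of $Z$, and group the other curves by component. Intersecting curves share a cell, so they lie in the same group. ∎

**Proposition 4.** *Given $n$ curves, in $\tilde O(n)$ time one can either find three that pairwise meet, or partition them into $O(\log^7n)$ disjoint families.*

*Proof.* Take $r=\Theta(\log^3 n)$ large enough that $|S|\le m/(2\log_2n)$ in Lemma 3. Apply the lemma recursively, discarding $S$ each time. Stop at a nonempty set $V$ in two cases:

* If $|V|<r^2$, select one curve of $V$.
* If the lemma returns a curve, select all its neighbors in $V$.

There are at most $\log_2n$ levels, so at most half the curves are discarded. Hence at least a $1/(2r^2)$ fraction are selected.

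A plane sweep tests whether two selected curves meet. If they do, they lie in the same selected neighborhood, and we have a triangle. Otherwise they form a disjoint family. Remove it and repeat. There are $O(r^2\log n)$ repetitions. ∎

## 3. Triangles among three disjoint families

**Proposition 5.** *Let $A,B,C$ be disjoint families with $n$ curves in total. In $\tilde O(n)$ time one can find pairwise intersecting $a\in A$, $b\in B$, $c\in C$, or report that there are none.*

### 3.1 Slabs, pieces and bicliques

We first normalize the $x$-coordinates. Let $x_1<\dots<x_p$ be the $x$-coordinates of all vertices. Let $\varphi$ be the continuous function that equals $x_i$ on $[2i-1,2i]$ and is linear on $[2i,2i+1]$. Replace an arc $y=F(x)$ on $[x_i,x_j]$ by $y=F(\varphi(x))$, on the domain

* $[2i-1,\,2j]$ if the arc belongs to $A$ or $B$;
* $[2i-\frac12,\,2j-\frac12]$ if the arc belongs to $C$.

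Two new arcs meet exactly when the old ones did, and then they meet at some non-integer $x$. Comparisons of arcs still take constant time, since we can perform them in the old coordinates. The members of $C$ remain continuous walks. Each member of $A$ or $B$ is now treated simply as a list of $k$ arcs.

A *grid line* is a vertical line with integer $x$-coordinate. A curve of $C$ meets a grid line at most $k$ times, and passes to the other side each time. We call these points *crossings*. An *interval* is a nonempty convex subset of a grid line.

Let $N=O(n)$ be a power of two larger than $2p$. A *slab* is the closed vertical strip over a dyadic subinterval of $[0,N]$ of length at least 1. Its two boundary lines are its *walls*. The slabs form a binary tree, and the two children of a slab share its *middle line*.

Cut each arc of $A$ or $B$ into $O(\log n)$ *pieces*, one for each maximal slab that it spans. That slab is *the slab of* the piece.

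The next lemma is the standard hereditary segment tree construction [4, 5].

**Lemma 6.** *In $\tilde O(n)$ time one can compute pairs $(A_t,B_t)$, with $A_t\subseteq A$ and $B_t\subseteq B$, such that $\bigcup_t A_t\times B_t$ is exactly the set of intersecting pairs in $A\times B$. Each curve occurs in $\tilde O(1)$ of these bicliques.*

*Proof.* Intersecting curves have intersecting pieces with nested slabs, because they meet at a non-integer $x$.

For a slab $\tau$ and an index $i$, sort the pieces with slab $\tau$ that come from $i$-th arcs of $A$. Build a balanced binary tree on this list. By $(*)$, a piece of $B$ whose slab lies in $\tau$ meets a run of the list. This run is the union of $O(\log n)$ subtrees. Assign the piece to these subtrees.

Each subtree and its assigned pieces give a biclique. Repeat with $A$ and $B$ exchanged. ∎

Group the pieces into $O(\log n)$ *classes* by their family, their arc index, the depth of their slab, and whether that slab is a left or a right child. The slabs with this depth and side are the *base slabs* of the class. Distinct base slabs of a class are disjoint, so the pieces of a class are pairwise disjoint.

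From now on, fix a class $P$ of pieces of $A$ and a class $Q$ of pieces of $B$. We will try all $O(\log^2n)$ choices. By symmetry, assume that the base slabs of $P$ are at least as wide as those of $Q$.

### 3.2 Searching in $C$

A *test* is one of the following conditions on a curve $c\in C$.

* **(T1)** The $j$-th vertex of $c$ is left of a given grid line.
* **(T2)** The $j$-th arc of $c$ meets a given interval.
* **(T3)** The $j$-th arc of $c$ meets a given piece of $P\cup Q$.
* **(T4)** The curve $c$ lies in a given base slab $\tau$ of $P$, and meets some member of a given run of the $P$-pieces in $\tau$.

**Lemma 7.** *After $\tilde O(n)$ preprocessing, each of the following takes $\tilde O(1)$ time:*

1. *finding a curve of $C$ that satisfies a given Boolean combination of $O(1)$ tests, or reporting that none exists;*
2. *finding a median of the crossings in a given interval, counted with multiplicity.*

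*Proof.* For fixed $j$, the $j$-th arcs of $C$ are pairwise disjoint. The relation "below at some common $x$" is acyclic on them: in a shortest cycle, the arc with the leftmost right endpoint could be bypassed. A sweep and a topological sort give *ranks* consistent with this relation, as in [13].

Represent $c$ by a point in constant dimension with the following coordinates:

* the $x$-coordinates of its vertices;
* the ranks of its arcs;
* for each arc, each of its endpoints, and each of $P$ and $Q$, the first and last index of the run of pieces that the arc meets in the base slab containing that endpoint.

A special value records an empty run or a missing base slab. Store these points in a range tree [3].

The $j$-th arcs that span a given slab or grid line are selected by conditions on endpoint coordinates. Their vertical order is their rank order. Range counting and binary search therefore give $\tilde O(1)$-time random access to them in vertical order. Selection in the resulting $k$ sorted lists proves (2).

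Binary search also finds the range of ranks of those spanning arcs that meet a given piece or interval. This expresses (T2) by $O(1)$ comparisons of coordinates with numbers, and likewise (T3) for arcs that span the slab of the piece. Any other arc that meets this slab has an endpoint in it, so the stored run decides (T3). The stored runs also decide (T4), and (T1) is immediate.

A Boolean combination of $O(1)$ tests is thus a union of $O(1)$ boxes, which proves (1). ∎

### 3.3 Partitioning a grid line

**Lemma 8.** *Let $w$ be a grid line, $U$ a nonempty set of tags, and $D$ a constant. Suppose each crossing on $w$ carries at most $D$ tags. For an interval $W\subseteq w$, let $L(W)$ be the set of tags carried by crossings in $W$. Suppose that membership in $L(W)$ can be decided in $\tilde O(1)$ time, and that*

$$\sum_{W\in\mathcal W}|L(W)|\le D(|U|+|\mathcal W|)\tag{1}$$

*for every family $\mathcal W$ of disjoint intervals of $w$. Then in $\tilde O(|U|)$ time one can partition $w$ into $O(|U|\log n)$ intervals $W$ with $|L(W)|\le2D$, and list each $L(W)$.*

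*Proof.* Call $W$ *heavy* if $|L(W)|>2D$. Start with $W=w$. Split each heavy interval at a median crossing into that point, the part below, and the part above. Compute the tags of the parts by testing the members of $L(W)$.

A single point is not heavy, so the recursion has depth $O(\log n)$. If one level has $q>0$ heavy intervals, then (1) gives $2Dq<D(|U|+q)$, so $q<|U|$. By (1) again, their lists have total size at most $2D|U|$. Both bounds follow. ∎

Two intervals are *joined* if some curve of $C$ meets both.

**Lemma 9.** *Let $\mathcal J$ be a partition of a grid line into intervals, and let $w$ be a grid line, possibly the same one. In $\tilde O(|\mathcal J|)$ time one can partition $w$ into $\tilde O(|\mathcal J|)$ intervals, each joined to $O(1)$ members of $\mathcal J$, and list those members.*

*Proof.* We first show that among $M$ disjoint intervals on two grid lines, only $O(M)$ pairs are joined. We use random sampling in the analysis, as in [10]. Shrink each interval to the convex hull of its crossings, dropping those with none. For each joined pair of distinct intervals, choose a witness curve. It meets at most $2k$ intervals.

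Keep each interval independently with probability $1/2$. A pair *survives* if its two intervals are exactly the kept intervals that its witness meets. This has probability at least $4^{-k}$.

Distinct surviving pairs have distinct, and therefore disjoint, witnesses. After contracting the kept intervals, the surviving pairs form a simple planar graph. So at most $3M$ pairs survive, and at most $3\cdot4^kM$ pairs of distinct intervals are joined.

Now tag each crossing on $w$ with the at most $k$ members of $\mathcal J$ that its curve meets. The bound above gives (1). If the two lines coincide, apply it to the common refinement of $\mathcal W$ and $\mathcal J$. Lemma 7 decides whether two intervals are joined, so Lemma 8 applies. ∎

### 3.4 Charts

Let $X$ be any subset of $P$ or of $Q$. In this subsection, "base slab" refers to the class of $X$. For a slab $\sigma$ at or above the base depth, let $X_\sigma$ be the set of pieces of $X$ whose slab lies in $\sigma$.

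We want to predict, from the point where a curve enters $\sigma$, a piece of $X_\sigma$ that it will meet. The time to build this predictor must be near-linear in $|X_\sigma|$, however many curves enter $\sigma$.

An *excursion* in $\sigma$ is a maximal subwalk of a curve of $C$ that stays in $\sigma$. A *port* of $\sigma$ is an end of an excursion that lies on a wall. We read the excursion starting from that end. Each curve has at most $k$ ports on each wall. A port is *live* if its excursion meets a piece of $X_\sigma$.

**Labels.** Follow the excursion of a live port $z$. It contains a sequence of excursions in base slabs. Let $\eta$ be the first of these that meets $X_\sigma$. Let $\tau$ be its base slab, and let $u$ be its starting point, which lies on a wall of $\tau$.

Among the pieces of $X_\tau$ met by $\eta$, choose the highest one that passes through or below $u$. If there is no such piece, choose the lowest one met by $\eta$. The chosen piece is the *label* $\lambda_X(z)$.

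Labels have three properties.

* **(L1)** The curve of $z$ meets $\lambda_X(z)$.
* **(L2)** If $\lambda_X(z)\in E\subseteq X$, then $\lambda_E(z)=\lambda_X(z)$.
* **(L3)** Let $e^*$ be the first piece of $X_\sigma$ that the excursion touches. Then $\lambda_X(z)$ is $e^*$ or a neighbor of $e^*$ in the vertical order of $X_\tau$.

The first two are immediate. For (L3), let $e^-$ be the highest piece of $X_\tau$ passing through or below $u$, and let $e^+$ be the lowest passing above $u$. By $(*)$, both $e^*$ and $\lambda_X(z)$ belong to $\{e^-,e^+\}$.

We use labels instead of $e^*$ because they can be determined by tests.

**Lemma 10.** *Let $E\subseteq X_\sigma$ have constant size, let $e\in E$, and let $W$ be an interval on a wall of $\sigma$. In $\tilde O(1)$ time one can decide whether some port $z$ in $W$ has $\lambda_E(z)=e$.*

*Proof.* Apply (T1) to the walls of $\sigma$ and the walls of the slabs of $E$. The outcomes determine which arcs of a curve $c$ cross these walls, and in what order. Each arc meets a slab in a connected set. So the outcomes also determine which arcs make up each excursion in these slabs.

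Tests (T3) then determine which pieces of $E$ each base excursion meets. Tests (T2) determine the position of its starting point relative to those pieces, and which ports of $c$ lie in $W$. The desired property of $c$ is therefore a Boolean function of $O(1)$ tests. Apply Lemma 7. ∎

**Lemma 11.** *Let $\mathcal W$ be a family of disjoint intervals on one wall of $\sigma$. The number of pairs $(W,e)$ such that $W\in\mathcal W$ contains a port with label $e$ is at most $6k(|\mathcal W|+|X_\sigma|)$.*

*Proof.* First count the pairs $(W,e)$ such that $e$ is the first piece touched from some port in $W$. Choose one such port for each pair. A curve has at most $k$ ports on the wall, so we can retain at least a $1/k$ fraction of the pairs with their ports on distinct curves.

For each retained pair, take a simple path from its port to $e$ inside the part of the excursion up to its first touch. These paths lie in $\sigma$, are pairwise disjoint, and meet the pieces of $X_\sigma$ only at their last points.

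Place a vertex for each $W$ just outside $\sigma$ and join it to its chosen ports. These stars can be drawn disjointly because the intervals are disjoint. Contract each piece of $X_\sigma$ to a point. The retained pairs now form a simple planar bipartite graph, so there are at most $2(|\mathcal W|+|X_\sigma|)$ of them.

Restoring the other pairs costs a factor $k$. By (L3), passing to labels costs a further factor 3. ∎

A *chart* for $(X,\sigma)$ partitions each wall of $\sigma$ into $O(1+|X_\sigma|\log n)$ intervals. Each interval has a list of at most $12k$ pieces of $X_\sigma$, which includes the labels of all live ports in that interval.

**Lemma 12.** *Charts for all slabs $\sigma$ with $X_\sigma\ne\emptyset$ can be computed in total time $\tilde O(|X|)$.*

*Proof.* We work upward through the tree. If $X_\sigma$ is empty, the chart is trivial and need not be stored. If $\sigma$ is a base slab, cut its walls at the endpoints of the pieces. Give each interval the list $\{e^-,e^+\}$, omitting a piece that does not exist.

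Otherwise, let $\mu$ be the middle line of $\sigma$ and let $w$ be one of its walls.

*Step 1: find constantly many candidates per interval.* Overlay the two children's partitions of $\mu$ and unite their lists. Call the resulting partition $\mathcal J$. Apply Lemma 9 to $\mathcal J$ and $w$. Overlay the result with the partition of $w$ in the chart of the adjacent child. This gives $\tilde O(|X_\sigma|)$ intervals, which we call *atoms*.

For an atom $W$, let $E(W)$ be the union of its list in that child's chart and the lists of the $O(1)$ members of $\mathcal J$ supplied by Lemma 9. Then $|E(W)|=O(1)$.

We claim that $E(W)$ contains the label of every live port $z$ in $W$. Cut the excursion of $z$ at its crossings with $\mu$. This gives a sequence of excursions in the children. Each is read from a port of that child, located at $z$ or on $\mu$. Every base excursion lies in one of them, so $\lambda_X(z)$ is the label of the first live port in this sequence. If that port lies on $\mu$, then its interval in $\mathcal J$ is joined to $W$. In both cases the label belongs to $E(W)$.

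*Step 2: determine which labels actually occur.* By the claim and (L2), $\lambda_X$ and $\lambda_{E(W)}$ are defined on the same ports of an atom $W$ and agree there. So Lemma 10 finds the exact set of labels in any subinterval of an atom in $\tilde O(1)$ time.

Do this for every atom. For each piece, store the sorted list of atoms in which it occurs as a label. We can now decide in $\tilde O(1)$ time whether a given label occurs in an arbitrary interval of $w$. We search its list for an atom contained in the interval, and examine the at most two partly covered atoms directly.

*Step 3: rebuild the partition.* Tag each crossing on $w$ with the labels of the at most $k$ ports at that point. Lemma 11 gives (1) with $U=X_\sigma$ and $D=6k$, and Step 2 gives the membership test. Lemma 8 produces $O(|X_\sigma|\log n)$ intervals with at most $12k$ labels each.

The bounds in Step 3 do not depend on the number of atoms or candidates, so they do not grow from level to level. The time at $\sigma$ is $\tilde O(|X_\sigma|)$, and $\sum_\sigma|X_\sigma|=O(|X|\log n)$. ∎

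### 3.5 Proof of Proposition 5

To *try* a pair of pieces means to search for a curve of $C$ that meets both. This takes $\tilde O(1)$ time by Lemma 7. For each pair of classes $P,Q$, do the following.

1. For each $f\in Q$ whose slab lies in a base slab $\tau$ of $P$, find the run of $P$-pieces in $\tau$ that meet $f$. Using (T3) and (T4), search for a curve $c\subseteq\tau$ that meets $f$ and a piece of this run.

2. For each biclique $(A_t,B_t)$ of Lemma 6, let $X\subseteq P$ be the pieces from $A_t$, and let $Y\subseteq Q$ be the pieces from $B_t$.

   (a) For each $f\in Y$ whose slab lies in a base slab $\tau$ of $P$, try $f$ with the lowest piece of $X_\tau$ strictly above $f$, and with the highest piece of $X_\tau$ strictly below $f$.

   (b) Compute the charts for $X$ and for $Y$. Consider each slab $\sigma$ strictly above the base depth of $P$ with $X_\sigma$ and $Y_\sigma$ nonempty. On its middle line $\mu$, overlay the four charts of its children. This gives a partition $\mathcal J$ in which each interval has $O(1)$ listed pieces. For every joined pair $J,J'\in\mathcal J$, including $J=J'$, try every $X$-piece listed for $J$ with every $Y$-piece listed for $J'$.

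*Time.* In 2(b), apply Lemma 9 with $w=\mu$ and overlay the result with $\mathcal J$. This lists $\tilde O(|\mathcal J|)$ pairs that include all joined pairs. Hence each biclique costs $\tilde O(|X|+|Y|)$. By Lemma 6, the total is $\tilde O(n)$.

*Correctness.* Any successful search gives a triangle. In step 2 this holds because every curve of $A_t$ meets every curve of $B_t$.

Conversely, let $a,b,c$ be a triangle. Choose pieces $e$ of $a$ and $f$ of $b$ that meet $c$. Consider their classes $P,Q$ and a biclique containing $(a,b)$, so that $e\in X$ and $f\in Y$. Let $\tau$ be the slab of $e$. A curve of $C$ that lies in a slab avoids its walls, since it crosses every grid line that it meets.

Suppose first that $c\subseteq\tau$. Then $f$ meets the interior of $\tau$, so its slab lies in $\tau$. If $e$ meets $f$, step 1 succeeds. Otherwise, say $e$ is strictly above $f$. Let $e'$ be the lowest piece of $X_\tau$ strictly above $f$. The curve $c$ connects $f$ to $e$ within $\tau$, so it meets $e'$. Step 2(a) succeeds.

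Now suppose that $c\not\subseteq\tau$. Let $\sigma$ be the smallest slab containing $c$. Since $\tau$ meets the interior of $\sigma$, the two slabs are nested, and so $\sigma$ strictly contains $\tau$. The slab of $f$ also meets the interior of $\sigma$ and is no wider than $\tau$, so it too lies in a child of $\sigma$.

By minimality, $c$ crosses the middle line $\mu$ of $\sigma$. Hence every excursion of $c$ in a child of $\sigma$ has a port on $\mu$. One of these ports is live for $X$, and one is live for $Y$. Their intervals in $\mathcal J$ are joined by $c$, and their labels are listed there. By (L1), $c$ meets both labels. Step 2(b) succeeds. ∎

## 4. Girth at least five

Fix $H$. Let $\mathcal G$ be the class of graphs that have girth at least 5 and no induced minor $H$.

Dvořák [11] proved that, for fixed $H$ and $s$, the graphs with no induced $K_s$, no induced $K_{s,s}$ and no induced subdivision of $H$ form a class of bounded expansion. With $s=3$, this applies to $\mathcal G$. We need two consequences.

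* **(F1)** There is an integer $d\ge1$ such that $|E(G)|\le d|V(G)|$ for all $G\in\mathcal G$.
* **(F2)** For fixed $h$, a minimum-weight cycle with at most $h$ edges in an edge-weighted graph of $\mathcal G$ can be found in linear time.

For (F2), the algorithm of [17] colors the graph in linear time with $O(1)$ colors, so that any $h$ color classes induce a graph of bounded tree-depth. On each of these $O(1)$ subgraphs the problem is solved by bounded-treewidth dynamic programming [1].

In Lemmas 13–16, $s$ is a positive integer, $\rho=12ds$, and $G\in\mathcal G$ has $n$ vertices and **girth greater than $12\rho$**.

**Lemma 13.** *Take vertex-disjoint subtrees of $G$, each of diameter at most $2\rho$. Contract them and delete all other vertices. The result has no loops or parallel edges, and belongs to $\mathcal G$.*

*Proof.* A cycle with at most four edges in the contracted multigraph lifts to a cycle of $G$ of length at most $4(2\rho+1)\le12\rho$. So there is no such cycle. The result is an induced minor of $G$, so it has no induced minor $H$. ∎

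The next lemma removes long paths of degree-2 vertices, an idea studied as *path degeneracy* (see [15]).

**Lemma 14.** *In linear time one can mark edges of $G$ so that the unmarked edges form a forest, and every cycle $Z$ has at most $|Z|/s$ marked edges.*

*Proof.* A *thread* is a component of the subgraph induced by the vertices of degree 2. It is a path or an entire cycle component. Call it *long* if it has at least $2s$ vertices. Cycle threads are long, by the girth assumption.

Repeat the following round until the graph is empty.

1. Repeatedly delete vertices of degree at most 1.
2. Mark one edge in each long thread. In a path thread, leave at least $s$ vertices on each side of the marked edge. Then delete all long threads.

*Running time.* Suppose $m>0$ vertices remain after step 1. Choose a maximal set of centers at pairwise distance greater than $\rho$. Breadth-first search from all centers partitions the graph into trees of radius at most $\rho$.

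Each tree contains the ball of radius $\rho/2$ about its center. This ball has more than $\rho$ vertices, because the minimum degree is at least 2 and the girth exceeds $12\rho$. So there are at most $m/\rho$ trees.

Contracting trees preserves $|E|-|V|$. By Lemma 13 and (F1), the current graph therefore satisfies $|E|-|V|\le dm/\rho$. Hence

$$\sum_{\deg v\ge3}\deg v\;\le\;3\sum_v(\deg v-2)\;\le\;\frac{6dm}{\rho}=\frac m{2s}.$$

There are thus at most $m/(6s)$ vertices of degree at least 3, and at most $m/(4s)$ path threads. The number of vertices that survive step 2 is at most

$$\frac m{6s}+(2s-1)\frac m{4s}\le\frac m2.$$

Each round is linear in the size of the current graph, so the total time is linear.

*Correctness.* Let $Z$ be a cycle, and let $\pi$ be a component of $Z$ after its marked edges are removed. Consider the moment just before the first deletion of a vertex $v$ of $\pi$.

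The two ends of a marked edge are deleted together. So at this moment every vertex of $\pi$ still has both of its edges on $Z$. Thus $v$ is deleted in step 2, as part of a long thread.

Follow this thread from $v$ along unmarked edges. Every vertex reached has degree 2, lies in $\pi$, and has both its edges on $Z$. So $\pi$ contains at least $s$ vertices of the thread, and the marked edge of the thread lies on $Z$. This proves both assertions. ∎

Set $h=864d+24$.

**Lemma 15.** *In linear time one can partition $V(G)$ into induced trees of diameter at most $2\rho$, called clusters, so that every cycle of length at most $24\rho$ has at most $h$ edges between clusters.*

*Proof.* Root each tree of the forest from Lemma 14. Cut the parent edge of every vertex whose depth is a positive multiple of $\rho$. The remaining components are the clusters. They have diameter at most $2\rho$, and are induced by Lemma 13.

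A cycle of length at most $24\rho$ has at most $24\rho/s=288d$ marked edges, and the same number of forest paths between them. A forest path of length $L$ goes up and then down, so it contains at most $L/\rho+2$ cut edges. The total is at most $288d+24+2\cdot288d=h$. ∎

Contracting whole clusters would lose the distances within them. We recover these distances by trying levels of a centroid decomposition.

**Lemma 16.** *In $\tilde O(n)$ time one can either find a shortest cycle of $G$, or conclude that its girth exceeds $24\rho$.*

*Proof.* Compute a centroid decomposition of each cluster. Every vertex receives a level between $0$ and $\log_2n$. After the vertices of level less than $\ell$ are deleted, each remaining subtree has exactly one vertex of level $\ell$, its *center*.

Given a level $\ell(K)$ for each cluster $K$, define a weighted graph $G_\ell$ as follows. Delete from each $K$ the vertices of level less than $\ell(K)$, and contract the remaining subtrees. Give an edge $uv$ between two subtrees the weight

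$$1+\operatorname{dist}(u,\operatorname{center}(u))+\operatorname{dist}(v,\operatorname{center}(v)),$$

with distances measured in the subtrees.

By Lemma 13, $G_\ell\in\mathcal G$. So (F2) finds its lightest cycle with at most $h$ edges in linear time. Every cycle of $G_\ell$ lifts to a simple cycle of $G$ whose length is at most its weight.

Suppose a shortest cycle $Z$ of $G$ has length at most $24\rho$. A shortest cycle contains a shortest path between any two of its vertices. For two vertices in one cluster, the tree path is the unique shortest path, since the girth exceeds $4\rho$. So $Z$ meets each cluster $K$ in a single path or not at all. By Lemma 15, it meets at most $h$ clusters.

For each of these clusters, let $\ell(K)$ be the least level on $Z\cap K$. Then $Z\cap K$ lies in one remaining subtree and passes through its center. Whatever levels the other clusters receive, $Z$ gives a cycle of $G_\ell$ with at most $h$ edges and weight exactly $|Z|$.

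It remains to list few assignments $\ell$ that realize every choice of levels on every set of at most $h$ clusters. Number the clusters in binary. Any $h$ distinct numbers are distinguished by at most $h$ bit positions. Enumerate all sets of at most $h$ positions and, for each, all lists of at most $h$ distinct bit patterns with a level for each pattern. A cluster receives the level of its pattern, or level 0 if its pattern is not listed. This gives $(\log n)^{O(h)}$ assignments.

Take the lightest cycle found over all these assignments. If its weight is at most $24\rho$, its lift is a shortest cycle of $G$. Otherwise, or if no cycle is found, the girth exceeds $24\rho$. ∎

**Proof of Theorem 2.** For (a), use (F2) to handle girth at most $144d$. Otherwise apply Lemma 16 with $s=1,2,4,\dots$. Each unsuccessful call establishes the girth assumption of the next. After $O(\log n)$ calls we have found a shortest cycle or shown that $G$ is a forest.

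For (b), $G$ has bounded arboricity. Chiba and Nishizeki [9] detect 3-cycles and 4-cycles in $O(\alpha m)$ time in graphs with $m$ edges and arboricity $\alpha$. If $G$ has neither, apply (a). ∎

## 5. Proof of Theorem 1

**Reduction to compact objects.** Decompose each object into $O(1)$ semialgebraic cells [2]. Join one point from each cell by fixed semialgebraic paths inside the object. Exhaust each cell by compact connected subsets that contain its chosen point and grow with a parameter $t$.

This writes the object as an increasing union of compact objects. For all large $t$, the intersection graph is the original one. We treat $t$ symbolically, since every constant-size semialgebraic predicate has an eventual value as $t\to\infty$.

**Skeletons.** For each compact object $o$, join the components of its boundary $\partial o$ by $O(1)$ paths inside $o$. This gives a compact connected *skeleton* $K_o$ of constant complexity and dimension at most 1, with $\partial o\subseteq K_o\subseteq o$.

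Choose coordinates in which no skeleton contains a vertical segment. Only $O(n)$ directions must be avoided. Each skeleton is then traced by a curve with $k=O(1)$ arcs.

Let $G$ be the intersection graph of the objects, and let $G_0\subseteq G$ be that of the skeletons.

**Triangles in $G_0$.** Apply Proposition 4 to the skeletons, and then Proposition 5 to every triple of the resulting families. In $\tilde O(n)$ time this finds a triangle of $G_0$ if there is one. Assume there is none. Applying Lemma 6 to every pair of families gives a biclique cover of $G_0$ in which each vertex occurs $\tilde O(1)$ times.

**The other edges of $G$.** Suppose $o$ and $o'$ meet but their skeletons do not. We claim that one contains the other.

Take a rightmost point of $o\cup o'$, say in $o'$. It lies in $K_{o'}$. It does not lie in $o$, since it would then also lie in $K_o$. The connected set $K_{o'}$ avoids $\partial o$, so it avoids $o$. Thus the connected set $o$ avoids $\partial o'$ and meets $o'$, which gives $o\subseteq o'$.

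If $o$ has another neighbor $o''$, then $o,o',o''$ is a triangle. Otherwise the edge $oo'$ lies on no cycle.

To find these edges, choose a point $p_o\in K_o$ for each object. Within each disjoint family of skeletons, the objects are pairwise nested or disjoint. Planar point location in each family therefore reports up to three objects containing $p_o$, in $\tilde O(1)$ time per point after $\tilde O(n)$ preprocessing.

If some $p_o$ lies in three objects, we have a triangle. Otherwise each $o$ has at most one possible container, which we test directly. This lists all edges of $G\setminus G_0$. The list and the biclique cover show whether any contained object has a second neighbor. So we either find a triangle, or conclude that $G$ and $G_0$ have the same cycles.

**Four-cycles.** If some biclique has at least two vertices on each side, it contains a 4-cycle. Otherwise all bicliques are stars, and we can write down the $\tilde O(n)$ edges of $G_0$. Orienting each edge toward the center of a star containing it gives out-degree $\tilde O(1)$. So the arboricity is $\tilde O(1)$, and [9] finds a 4-cycle in $\tilde O(n)$ time if there is one.

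**Longer cycles.** Otherwise $G_0$ has girth at least 5. Intersection graphs of curves of arbitrary complexity (string graphs) are closed under induced minors, since the union of two intersecting curves is traced by a curve. The graph obtained from $K_5$ by subdividing every edge once is not a string graph [18]. Theorem 2(a) therefore finds a shortest cycle of $G_0$ in $\tilde O(n)$ time. ∎

## 6. The hypotheses of Theorem 1

Extending Theorem 1 to disconnected sets, or to $\mathbb R^3$, would give near-linear triangle detection in arbitrary sparse graphs. For boxes in $\mathbb R^3$ this is a reduction of Chan [5].

For disconnected sets, take a tripartite graph and orient its edges $V_1\to V_2\to V_3\to V_1$. For each vertex, draw a separate grid with one horizontal segment per incoming edge and one vertical segment per outgoing edge. Represent each edge by the union of its two segments. Two such sets meet exactly when the head of one edge is the tail of the other. Three of them therefore pairwise meet exactly when the edges form a triangle.
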